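\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\Fl}{\mathrm{Fl}_{n,q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
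\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The spectral gap of Garland's Laplacian on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_k^+$ be the weighted upper Laplacian on the $k$-cochains of a building. Garland estimated its smallest non-zero eigenvalue for buildings of large thickness. We determine this eigenvalue exactly, for every finite thick building and every $k$, in terms of the Perron eigenvalue of an explicit matrix. The same formula gives the optimal spectral gap, over all unitary coefficients, for cocompact groups on affine buildings. It also gives the infimum of the gaps of the finite quotients of the building of $\SL_n(\QQ_p)$.

The lower bounds come from a sharp local-to-global inequality for partite complexes, and the extremal cochains are exterior products of a harmonic map. We also prove Papikian's conjecture on the limits of the eigenvalues for buildings of all types, with an error that is independent of the rank.
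\end{abstract}

\section{Introduction}

Let $X$ be a finite thick building of rank $r\geq 2$. It is a simplicial complex of dimension $r-1$ whose vertices are colored by a set $S$ of $r$ \emph{types}, and each of its \emph{chambers} (maximal faces) has one vertex of each type. The basic example is the complex $\Fl$ of flags of proper non-zero subspaces of $\FF_q^n$, where $r=n-1$ and the type of a subspace is its dimension.

Weight each simplex by the number of chambers that contain it. This gives an inner product on cochains, and hence an adjoint $d_k^*$ to the coboundary operator $d_k$. \emph{Garland's Laplacian} is $\Delta_k^+=d_k^*d_k$. For $0\leq k\leq r-2$, let $\lambda_k(X)$ be its smallest non-zero eigenvalue. The following estimate was the key to Garland's proof, for large residue fields, of Serre's conjecture on the cohomology of lattices in $p$-adic groups.

\begin{theorem}[Garland \cite{garland}]\label{thm:garland}
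Let $X$ be the building of a Chevalley group of rank $r$ over $\FF_q$, and let $\epsilon>0$. If $q\geq q_0(r,\epsilon)$, then $\lambda_k(X)\geq r-k-1-\epsilon$.
\end{theorem}

Papikian \cite{pap08} showed that $\lambda_k(X)\leq r-k-1$ and computed several small examples. The examples indicate that Garland's argument does not reach the smallest fields. They also led to the following conjecture (see also \cite{pap16}).

\begin{conjecture}[Papikian \cite{pap08}]\label{conj:pap}
In the setting of Theorem \ref{thm:garland}, if $q$ is large enough in terms of $r$ and $\epsilon$, then every non-zero eigenvalue of $\Delta_k^+$ is within $\epsilon$ of one of the integers $r-k-1,\ldots,r$.
\end{conjecture}

For $\Fl$ and $k=0$, Lew \cite{lew} proved the conjecture and found the leading correction to each eigenvalue as $q\to\infty$. Vollrath \cite{vollrath} proved the conjecture for $\Fl$ and all $k$, leaving the other types open. In both results the rank is fixed and $q$ is large.

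Here we compute $\lambda_k(X)$ with no restriction on the type, the degree or the thickness. Let $q_s+1$ be the number of chambers containing a simplex of type $S\setminus\{s\}$. The link of a simplex of type $S\setminus\{s,t\}$ is a generalized $m_{st}$-gon. By Feit and Higman \cite{fh}, the second largest eigenvalue of the random walk on this link is $c_{st}=0$ if $m_{st}=2$, and otherwise it is
\begin{equation}\label{eq:fh}
c_{st}=\left(\frac{q_s+q_t+2\sqrt{q_sq_t}\,\cos(2\pi/m_{st})}{(q_s+1)(q_t+1)}\right)^{1/2}.
\end{equation}
Let $N=(c_{st})$, with $c_{ss}=0$. The matrix $A=I-N$ is the \emph{cosine matrix} of $X$, and it is positive definite. For $R\subset S$, let $G^R$ be the inverse of the principal submatrix of $A$ on $S\setminus R$. For distinct $s,t\notin R$, put
\[
\rho(s,t\mid R)=\frac{G^R_{st}}{\sqrt{G^R_{ss}G^R_{tt}}}.
\]
Let $M_k$ be the matrix indexed by the $(k+1)$-subsets of $S$, with entries
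\[
(M_k)_{T,T'}=\begin{cases}\rho(s,t\mid T\cap T') & \text{if } T\setminus T'=\{s\} \text{ and } T'\setminus T=\{t\},\\ 0&\text{otherwise.}\end{cases}
\]
It is symmetric with non-negative entries. Let $\theta_k$ be its largest eigenvalue, and define
\[
\gamma_k=r-k-1-\theta_k.
\]
Our main result is that this number is the spectral gap.

\begin{theorem}\label{thm:finite}
Let $X$ be a finite thick building of rank $r$. Then, for all $0\leq k\leq r-2$,
\[
\lambda_k(X)=\gamma_k.
\]
If $X$ is the building of a finite group with an irreducible $BN$-pair, then the eigenspace of $\lambda_k(X)$ is an irreducible representation of that group.
\end{theorem}

For the complex of flags we obtain:

\begin{corollary}\label{cor:flags}
Let $q$ be a prime power and $0\leq k\leq n-3$. Then $\lambda_k(\Fl)=n-k-2-\theta_k$, where the entries of $M_k$ are as follows. Let $s<t$. If an element of $R$ lies between $s$ and $t$, then $\rho(s,t\mid R)=0$. Otherwise $a<s<t<b$ for two consecutive elements $a,b$ of $R\cup\{0,n\}$, and
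\begin{equation}\label{eq:rhoA}
\rho(s,t\mid R)^2=q^{t-s}\,\frac{(q^{s-a}-1)(q^{b-t}-1)}{(q^{t-a}-1)(q^{b-s}-1)}.
\end{equation}
Moreover:
\begin{enumerate}[leftmargin=*]
\item $\lambda_k(\Fl)$ is strictly increasing in $q$, and its multiplicity is $q^{\binom{k+2}{2}}\binom{n-1}{k+1}_q$.
\item For fixed $n$ and $q\to\infty$,
\[
\lambda_k(\Fl)=n-k-2-\frac{2}{\sqrt q}\sum_{j=1}^{k+1}\cos\frac{j\pi}{n}+O(q^{-1}).
\]
\item $\lambda_k(\Fl)>n-k-2-\frac{2(k+1)}{\sqrt q-1}$. For fixed $k$ and $q$, the difference between the two sides tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

Garland studied finite buildings because they are the links in affine buildings. Our formula applies to the affine buildings themselves. From now on, a \emph{building} is a thick building of rank $r\geq2$ whose residues of rank two are finite. This includes the irreducible locally finite affine buildings of dimension at least two, which we simply call \emph{affine}, and the buildings of $2$-spherical Kac--Moody groups over finite fields. The matrix $A$ is defined as before, and so is $\gamma_k$ when $A$ is positive definite.

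A \emph{cocompact group} on $X$ is a unimodular locally compact group $\Gamma$ acting by type-preserving automorphisms, with compact open chamber stabilizers and finitely many orbits of chambers. For a unitary representation $\pi$ of $\Gamma$, let $\lambda_k(X,\pi)$ be the infimum of the non-zero spectrum of $\Delta_k^+$ on $\pi$-equivariant cochains (see Section \ref{sec:buildings}).

\begin{theorem}\label{thm:infinite}
Let $X$ be a building whose cosine matrix is positive definite, for instance any affine building. Let $\Gamma$ be a cocompact group on $X$. Then, for all $0\leq k\leq r-2$,
\[
\min_\pi\lambda_k(X,\pi)=\gamma_k.
\]
There is one unitary representation $\pi_0$ such that, for each $k$, the minimum is attained at $\bigwedge^{k+1}\pi_0$.
\end{theorem}

\begin{corollary}\label{cor:uniform}
Let $X$ be a finite or affine building, and let $q=\min_s q_s$. Then, for every cocompact group, every $\pi$ and all $0\leq k\leq r-2$,
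\[
\lambda_k(X,\pi)\geq (r-k-1)\,\frac{(\sqrt q-1)^2}{q+1}.
\]
For each prime power $q$ and each value of $r-k-1$, this is the best bound that holds in all ranks.
\end{corollary}

This is a quantitative form, valid for all $q\geq2$, of the vanishing theorem of Garland and Casselman \cite{casselman}. For $\SL_n(\QQ_p)$, the value $\gamma_k$ is optimal already for finite complexes with trivial coefficients.

\begin{theorem}\label{thm:quotients}
Let $X$ be the Bruhat--Tits building of $\SL_n(\QQ_p)$, where $n\geq3$, and let $0\leq k\leq n-2$. Then
\[
\inf_\Gamma\lambda_k(\Gamma\backslash X)=\gamma_k,
\]
where $\Gamma$ runs over the torsion-free cocompact lattices in $\SL_n(\QQ_p)$. For $k=0$, the infimum is
\[
n-\frac{\sqrt p+1}{\sqrt p-1}\cdot\frac{p^{n/2}-1}{p^{n/2}+1}.
\]
\end{theorem}

The method also locates the rest of the spectrum. The next theorem proves Conjecture \ref{conj:pap} in all types, with a threshold for $q$ that depends only on $k$ and $\epsilon$.

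\begin{theorem}\label{thm:clusters}
Let $X$ be a finite or affine building, let $q=\min_sq_s$ and $0\leq k\leq r-2$, and put
\[
\epsilon_k=\frac{(4k+2)\sqrt q}{(\sqrt q-1)^2}.
\]
For every cocompact group and every $\pi$, the non-zero spectrum of $\Delta_k^+$ lies within $\epsilon_k$ of $\{r-k-1,\ldots,r\}$.

Suppose that $X$ is finite, with $h$-vector $(h_0,\ldots,h_r)$, and that $\epsilon_k<1/2$. Then, for $0\leq j\leq k+1$, exactly $\binom{r-1-j}{k+1-j}h_j$ eigenvalues of $\Delta_k^+$ on the scalar cochains of $X$, counted with multiplicity, lie within $\epsilon_k$ of $r-j$.
\end{theorem}

By Corollary \ref{cor:flags}, the order $(k+1)/\sqrt q$ of the error cannot be improved.

The proof of Theorems \ref{thm:finite} and \ref{thm:infinite} has two steps. The first is a lower bound that uses nothing about $X$ except its one-dimensional links. For finite complexes it reads as follows.

\begin{theorem}\label{thm:partite}
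Let $X$ be a finite pure $r$-partite complex of dimension $r-1$, in which all links of positive dimension, including $X$, are connected. Suppose that the random walk on every one-dimensional link with types $s,t$ has second eigenvalue at most $c_{st}$, where $c_{st}=c_{ts}\geq0$ and $c_{ss}=0$. If $A=I-(c_{st})$ is positive definite, then $\lambda_k(X)\geq\gamma_k>0$ for all $0\leq k\leq r-2$.
\end{theorem}

To prove it, we split a cochain according to the types of simplices and record the norm of each part. The resulting vector is compared with a cochain of a finite-dimensional model. In the second step we show that buildings contain this model: the extremal cochains are weighted products $\xi(v_0)\wedge\cdots\wedge\xi(v_k)$, where $\xi$ is a harmonic map from the vertices to a Hilbert space. The picture is analogous to the Gallot--Meyer inequality for differential forms \cite{gm}, with buildings in the role of the round sphere.

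We rely on several earlier ideas. Angles between subspaces were brought into this subject by Dymara and Januszkiewicz \cite{dj}. The positive definiteness condition, and the three-subspace estimate behind Lemma \ref{lem:angles}, are due to Kassabov \cite{kassabov}. Grinbaum-Reizes and Oppenheim \cite{gro} proved that cohomology vanishes in intermediate degrees when $A$ is positive definite, and Oppenheim \cite{oppT} applied the condition to affine buildings of any thickness. For random walks on links there are the trickle-down theorems of Oppenheim \cite{opp} and of Leake and Oveis Gharan \cite{log}. The closest sharp result is by Caprace, Lou\'e and Thom \cite{clt}. They constructed the representation $\pi_0$ under a transitivity assumption, and showed that it attains Kassabov's bound for the walk on chambers. Up to duality, this is the top case $k=r-2$ of Theorem \ref{thm:infinite}. For groups of type $\widetilde A_2$, the sharp constant in degree $0$ goes back to Cartwright, M{\l}otkowski and Steger \cite{cms}.

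The paper is organized as follows. Section \ref{sec:prelims} describes cochains in terms of orthogonal projections, and Section \ref{sec:model} introduces the model. In Section \ref{sec:comparison} we prove the lower bound and determine its case of equality. Section \ref{sec:harmonic} constructs the extremal cochains and proves Theorems \ref{thm:finite} and \ref{thm:infinite} and their corollaries. Theorems \ref{thm:quotients} and \ref{thm:clusters} are proved in Sections \ref{sec:quotients} and \ref{sec:clusters}. We end with some open questions.

\section{Preliminaries}\label{sec:prelims}

All Hilbert spaces are complex. We fix a linear order on $S$, and write $R+s$ for $R\cup\{s\}$ and $T-t$ for $T\setminus\{t\}$. For $s\notin R$, let $\sgn(s,R)=(-1)^{|\{t\in R:\,t<s\}|}$.

\subsection{Systems of projections}

A \emph{system} of rank $r=|S|$ is a Hilbert space $\cH$ together with orthogonal projections $E_s$, $s\in S$. For $T\subset S$, let
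\[
\cH_T=\bigcap_{s\notin T}E_s\cH,
\]
and let $P_T$ be the orthogonal projection onto $\cH_T$. The spaces $\cH_T$ increase with $T$, $\cH_S=\cH$, and $P_{S-s}=E_s$. For $-1\leq k\leq r-1$, let $C^k(\cH)=\bigoplus_{|T|=k+1}\cH_T$. The coboundary operator and its adjoint are
\[
(d_kf)_U=\sum_{u\in U}\sgn(u,U-u)f_{U-u},\qquad (d_{k-1}^*f)_R=\sum_{s\notin R}\sgn(s,R)P_Rf_{R+s}.
\]
Put $\Delta_k^+=d_k^*d_k$ and $\Delta_k=d_k^*d_k+d_{k-1}d_{k-1}^*$. Since $d_kd_{k-1}=0$, both operators preserve $(\ker d_k)^\perp$ and agree on it. So the non-zero spectrum of $\Delta_k^+$ is contained in the spectrum of $\Delta_k$.

A \emph{morphism} from a finite-dimensional system $\cH'$ to $\cH$ is a linear map that commutes with every $E_s$. We write $\Hom(\cH',\cH)$ for the space of morphisms. A morphism respects the kernel and the range of $\sum_{s\notin T}(I-E_s)$, so it commutes with $P_T$. Therefore it commutes with the coboundary operators and with their adjoints.

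For distinct $s,t\notin R$, let $\kappa(s,t\mid R)$ be the least $b\geq0$ such that
\[
|\ip xy|\leq b\|x\|\|y\|\quad\text{for all } x\in\cH_{R+s}\ominus\cH_R,\ y\in\cH_{R+t}\ominus\cH_R.
\]
If $\kappa(s,t\mid R)\leq b$ and $x\in\cH_{R+s}$, then $x_0=(I-P_R)x$ satisfies $\|P_{R+t}x_0\|\leq b\|x_0\|$. Hence
\begin{equation}\label{eq:dist}
\|(I-P_{R+t})x\|^2\geq(1-b^2)\,\|(I-P_R)x\|^2.
\end{equation}

We call $N=(c_{st})$ \emph{admissible} if it is symmetric, has non-negative entries and zero diagonal, and $A=I-N$ is positive definite. By the Perron--Frobenius theorem, the last condition means that $\|N\|<1$. The quantities $\rho$, $M_k$, $\theta_k$ and $\gamma_k$ are defined for any admissible $N$. A system is \emph{dominated} by $N$ if
\[
\kappa(s,t\mid S-s-t)\leq c_{st}\quad\text{for all } s\neq t.
\]

\subsection{Buildings and partite complexes}\label{sec:buildings}

We refer to \cite{ab} for the theory of buildings. We view panels and residues as sets of chambers. Let $\Gamma$ be a cocompact group on a building $X$, and let $\pi$ be a unitary representation of $\Gamma$ on $\cU$. Let $\cH(X,\pi)$ be the space of equivariant functions from the chambers to $\cU$, with norm
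\[
\|f\|^2=\sum_{\sigma}\frac{\|f(\sigma)\|^2}{\vol(\Gamma_\sigma)}.
\]
Here $\sigma$ runs over representatives of the orbits of chambers, and $\vol$ is a Haar measure. If the residues of type $J\subset S$ are finite, then also
\begin{equation}\label{eq:unfold}
\|f\|^2=\sum_{\cR}\frac1{\vol(\Gamma_\cR)}\sum_{\sigma\in\cR}\|f(\sigma)\|^2,
\end{equation}
where $\cR$ runs over representatives of the orbits of such residues. Thus averaging over the residues of type $J$ is an orthogonal projection. We make $\cH(X,\pi)$ a system by letting $E_s$ average over the $s$-panels.

A function lies in $\cH_T$ exactly when its value at a chamber depends only on the face of type $T$. If simplices are oriented by the order of their types, then $C^k(\cH(X,\pi))$ is the space of equivariant $k$-cochains, and $d_k$ is the usual coboundary. The norm counts each simplex once for every chamber that contains it, so $\Delta_k^+$ is Garland's Laplacian. The scalar cochains of a finite building correspond to $\Gamma=1$ and $\cU=\CC$. Those of $\Gamma\backslash X$ correspond to the trivial representation of $\Gamma$.

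The system $\cH(X,\pi)$ is dominated by the matrix \eqref{eq:fh}. Indeed, a function orthogonal to $\cH_{S-s-t}$ has mean zero on every residue of type $\{s,t\}$. On one such residue the required inequality is the definition of $c_{st}$ as a second eigenvalue. We sum these inequalities using \eqref{eq:unfold} and Cauchy--Schwarz.

The same description applies to a complex as in Theorem \ref{thm:partite}, with $\cH$ the space of functions on maximal faces. The assumption on links makes every link gallery connected, which identifies $\cH_T$ as above.

\begin{lemma}\label{lem:norm}
If $X$ is a finite or affine building and $q=\min_sq_s$, then $\|N\|\leq 2\sqrt q/(q+1)<1$.
\end{lemma}
\begin{proof}
We claim that $c_{st}\leq\frac{2\sqrt q}{q+1}\cos(\pi/m_{st})$. By \eqref{eq:fh}, equality holds when $q_s=q_t=q$. If $m_{st}=2$, both sides vanish. If $m_{st}=3$, then $q_s=q_t$ and $c_{st}=\sqrt{q_s}/(q_s+1)$, which decreases in $q_s$. If $m_{st}\geq4$, then
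\[
c_{st}^2=\frac1{q_s+1}\left(1+\frac{q_s-1}{q_t+1}+2\sqrt{q_s}\cos\left(\frac{2\pi}{m_{st}}\right)\frac{\sqrt{q_t}}{q_t+1}\right)
\]
decreases in $q_t$, and by symmetry in $q_s$. This proves the claim. The Tits form of a spherical or affine Coxeter group is positive semi-definite, so the matrix with off-diagonal entries $\cos(\pi/m_{st})$ and zero diagonal has norm at most $1$.
\end{proof}

\section{The model system}\label{sec:model}

Fix an admissible matrix $N$, and let $\nu=\|N\|$. Let $V$ be the Hilbert space with a basis $(\alpha_s)_{s\in S}$ whose Gram matrix is $A$. Let $(\omega_s)$ be the dual basis. Its Gram matrix is $A^{-1}$, and
\begin{equation}\label{eq:alpha}
\alpha_s=\omega_s-\sum_{t\neq s}c_{st}\omega_t.
\end{equation}
We make $V$ a system by letting $E_s$ project onto $\alpha_s^\perp$. Then $V_T$ is spanned by the $\omega_t$ with $t\in T$. For a building, $V$ is the reflection representation of the Hecke algebra \cite{cik}.

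We will use the Schur complement formula in the following form. Suppose that independent vectors $v_i$ have Gram matrix $K^{-1}$, and let $J$ be a set of indices. Take the components of the $v_j$, $j\in J$, orthogonal to all $v_i$ with $i\notin J$. Their Gram matrix is the inverse of the principal submatrix $K_J$. In particular, $1/K_{ii}$ is the squared distance from $v_i$ to the span of the other vectors. If $K$ is real and $J=\{i,j\}$, the cosine between the two components is $-K_{ij}/\sqrt{K_{ii}K_{jj}}$.

It follows that $G^R$ is the Gram matrix of the vectors $\omega_s^R=(I-P_R)\omega_s$, $s\notin R$. So $\rho(s,t\mid R)$ is the cosine between $\omega_s^R$ and $\omega_t^R$, and it is less than $1$. Note that $\rho(s,t\mid S-s-t)=c_{st}$, so $M_{r-2}$ is $N$ with its rows and columns renamed. For $U\subset S$, let $N^{(U)}$ be the $U\times U$ matrix with zero diagonal and with off-diagonal entries $\rho(s,t\mid U-s-t)$.

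\begin{lemma}\label{lem:bounds}
All the numbers $\rho(s,t\mid R)$ are non-negative, $\|N^{(U)}\|\leq\nu$, and
\[
\theta_k\leq\min\left\{(r-k-1)\nu,\ \frac{(k+1)\nu}{1-\nu}\right\}.
\]
In particular, $\gamma_k\geq(r-k-1)(1-\nu)>0$.
\end{lemma}
\begin{proof}
We have $G^R=\sum_{m\geq0}(N_{S\setminus R})^m$. Hence $G^R_{ss}\geq1$, and $\rho(s,t\mid R)$ lies between $0$ and the $(s,t)$ entry of $\sum_{m\geq1}N^m$. The last matrix has norm at most $\nu/(1-\nu)$. So, for every non-negative unit vector $\psi$,
\[
\ip{M_k\psi}\psi=\sum_{|R|=k}\ \sum_{\substack{s,t\notin R\\ s\neq t}}\rho(s,t\mid R)\psi_{R+s}\psi_{R+t}\leq\frac{(k+1)\nu}{1-\nu}.
\]

Next, let $K^{-1}$ be the Gram matrix of $(\omega_u)_{u\in U}$, and let $D$ be the diagonal part of $K$. Then $I-N^{(U)}=D^{-1/2}KD^{-1/2}$. Since $K^{-1}$ is a principal submatrix of $A^{-1}$, we have $K\geq(1-\nu)I$. The distance from $\omega_s$ to $V_{U-s}$ is at least its distance to $V_{S-s}$, which is $1$. Thus $D\leq I$, and $I-N^{(U)}\geq(1-\nu)I$. As $N^{(U)}$ has non-negative entries, $\|N^{(U)}\|\leq\nu$. Finally,
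\[
\ip{M_k\psi}\psi=\sum_{|U|=k+2}\ \sum_{s,t\in U}N^{(U)}_{st}\psi_{U-s}\psi_{U-t}\leq(r-k-1)\nu.\qedhere
\]
\end{proof}

The model in degree $k$ is $\Lambda=\bigwedge^{k+1}V$, with the inner product given by Gram determinants. Here $E_s$ is the projection onto the first summand of the orthogonal decomposition
\begin{equation}\label{eq:split}
\Lambda={\textstyle\bigwedge^{k+1}}V_{S-s}\ \oplus\ \bigl(\alpha_s\wedge{\textstyle\bigwedge^{k}}V_{S-s}\bigr).
\end{equation}
Let $\omega_T$ be the exterior product of the $\omega_t$, $t\in T$, in increasing order, and let $e_T=\omega_T/\|\omega_T\|$.

\begin{lemma}\label{lem:model}
We have $C^{k-1}(\Lambda)=0$ and $C^k(\Lambda)=\bigoplus_{|T|=k+1}\CC e_T$. In this basis, $\Delta_k=\Delta_k^+=(r-k-1)I-M_k$.
\end{lemma}
\begin{proof}
The first statement holds because $\Lambda_T=\bigwedge^{k+1}V_T$. For $|R|=k$ we have $\sgn(s,R)\omega_{R+s}=\omega_s^R\wedge\omega_R$. Since $\omega_s^R$ is orthogonal to $V_R$, this gives
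\[
\ip{e_{R+s}}{e_{R+t}}=\sgn(s,R)\sgn(t,R)\,\rho(s,t\mid R).
\]
Now expand $\|d_kf\|^2$, using the identity
\begin{equation}\label{eq:signs}
\sgn(s,R+t)\sgn(t,R+s)=-\sgn(s,R)\sgn(t,R).
\end{equation}
Each $T$ lies in $r-k-1$ sets of size $k+2$, so the square terms give $(r-k-1)I$. The cross terms give $-M_k$.
\end{proof}

From now on, $\psi$ denotes a non-negative unit eigenvector of $M_k$ with eigenvalue $\theta_k$. We call $N$ \emph{connected} if the graph on $S$ with edges $\{s,t\}$ for $c_{st}>0$ is connected. In that case any $(k+1)$-subset can be reached from any other by moving one element at a time along an edge, and each such move has a positive entry in $M_k$. So $M_k$ is irreducible, $\theta_k$ is simple, and all the $\psi_T$ are positive.

\section{The comparison theorem}\label{sec:comparison}

In this section we prove the following result. By Section \ref{sec:buildings}, it contains Theorem \ref{thm:partite}.

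\begin{theorem}\label{thm:comparison}
Let $\cH$ be a system dominated by an admissible matrix $N$, and let $0\leq k\leq r-2$.
\begin{enumerate}[leftmargin=*]
\item We have $\Delta_k\geq\gamma_kI$. In particular, the non-zero spectrum of $\Delta_k^+$ lies in $[\gamma_k,\infty)$.
\item For $\Phi\in\Hom(\Lambda,\cH)$, the cochain $f_\Phi=(\psi_T\Phi e_T)_T$ satisfies $\Delta_k^+f_\Phi=\gamma_kf_\Phi$.
\item If $N$ is connected, then $\Phi\mapsto f_\Phi$ is an isomorphism from $\Hom(\Lambda,\cH)$ onto $\ker(\Delta_k^+-\gamma_kI)$.
\end{enumerate}
\end{theorem}

First we show that every cosine in $\cH$ is at most the corresponding cosine in $V$. The induction step is Kassabov's estimate for three subspaces \cite{kassabov}, for which we include a proof.

\begin{lemma}\label{lem:angles}
If $\cH$ is dominated by an admissible matrix $N$, then $\kappa(s,t\mid R)\leq\rho(s,t\mid R)$ for all $R$ and all distinct $s,t\notin R$.
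\end{lemma}
\begin{proof}
We use downward induction on $|R|$. The case $R=S-s-t$ is the hypothesis. Otherwise, choose $u\notin R+s+t$, and put
\[
a=\rho(s,t\mid R+u),\qquad b_1=\rho(s,u\mid R+t),\qquad b_2=\rho(t,u\mid R+s).
\]
Consider the inverse of the Gram matrix of $\omega_s^R,\omega_t^R,\omega_u^R$. After its diagonal is rescaled to $1$, its off-diagonal entries are $-a,-b_1,-b_2$. Inverting it gives
\begin{equation}\label{eq:recursion}
\rho(s,t\mid R)=\frac{a+b_1b_2}{\sqrt{(1-b_1^2)(1-b_2^2)}}.
\end{equation}

The operator $Z=P_{R+s}P_{R+t}$ on $\cH_{R+s}\ominus\cH_R$ is a positive contraction of norm $\kappa(s,t\mid R)^2$. Let $0<z<1$ be such that $z^2$ is in its spectrum. Choose unit vectors $x_j$ with $Zx_j-z^2x_j\to0$, and let $y_j=z^{-1}P_{R+t}x_j$. Then the Gram matrix of $x_j,y_j$ tends to $G=\left(\begin{smallmatrix}1&z\\z&1\end{smallmatrix}\right)$, and both $\|P_{R+t}x_j\|$ and $\|P_{R+s}y_j\|$ tend to $z$.

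Let $x_j'=(I-P_{R+u})x_j$ and $y_j'=(I-P_{R+u})y_j$. Along a subsequence, their Gram matrix tends to a matrix $G'\leq G$. By the induction hypothesis, $|G'_{12}|\leq a\sqrt{G'_{11}G'_{22}}$. For any scalar $\zeta$, the vector $x_j'-\zeta y_j'$ differs from $x_j$ by an element of $\cH_{R+t+u}$. So, by \eqref{eq:dist} and the induction hypothesis,
\[
\|x_j'-\zeta y_j'\|^2\geq(1-b_1^2)\|(I-P_{R+t})x_j\|^2\longrightarrow(1-b_1^2)(1-z^2).
\]
The same holds with the two vectors exchanged and $b_2$ in place of $b_1$. Hence $G'$ is invertible, and the matrices $K=G^{-1}$ and $K'=(G')^{-1}$ satisfy $(1-b_i^2)K'_{ii}\leq K_{ii}$ for $i=1,2$.

The matrix $K'-K$ is positive semi-definite, and its diagonal entries are at most $b_i^2K'_{ii}$. Also $|K'_{12}|\leq a\sqrt{K'_{11}K'_{22}}$. Therefore
\[
|K_{12}|\leq|K'_{12}|+|K'_{12}-K_{12}|\leq(a+b_1b_2)\sqrt{K'_{11}K'_{22}}\leq\rho(s,t\mid R)\sqrt{K_{11}K_{22}},
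\]
by \eqref{eq:recursion}. This says that $z\leq\rho(s,t\mid R)$.

So the spectrum of $Z$ lies in $[0,\rho(s,t\mid R)^2]\cup\{1\}$. If it contained $1$, this isolated point would be an eigenvalue. An eigenvector would lie in $\cH_{R+s}\cap\cH_{R+t}=\cH_R$, which is impossible.
\end{proof}

The next identity is a form of Garland's localization formula \cite{garland} that keeps the types apart. Let $B_T$ be the operator $\sum_{t\in T}P_{T-t}$ on $\cH_T$. For $f\in C^k(\cH)$, write $f_{R,s}=\sgn(s,R)f_{R+s}$.

\begin{lemma}\label{lem:bochner}
In any system,
\[
\Delta_k=(r-k-1)I+\bigoplus_{|T|=k+1}B_T-F_k,
\]
where $F_k$ is the self-adjoint operator with
\[
\ip{F_kf}f=\sum_{|R|=k}\ \sum_{\substack{s,t\notin R\\s\neq t}}\ip{(I-P_R)f_{R,s}}{(I-P_R)f_{R,t}}.
\]
If the system is dominated by an admissible $N$, and $\varphi_T=\|f_T\|$, then $|\ip{F_kf}f|\leq\ip{M_k\varphi}\varphi$. In particular, $\|F_k\|\leq\theta_k$.
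\end{lemma}
\begin{proof}
By \eqref{eq:signs} and the formulas for $d_k$ and $d_{k-1}^*$,
\begin{align*}
\|d_kf\|^2&=(r-k-1)\|f\|^2-\sum_R\sum_{s\neq t}\ip{f_{R,s}}{f_{R,t}},\\
\|d_{k-1}^*f\|^2&=\sum_T\ip{B_Tf_T}{f_T}+\sum_R\sum_{s\neq t}\ip{P_Rf_{R,s}}{P_Rf_{R,t}}.
\end{align*}
Adding the two lines gives the identity. By Lemma \ref{lem:angles}, the term of $\ip{F_kf}f$ indexed by $R,s,t$ has absolute value at most $\rho(s,t\mid R)\varphi_{R+s}\varphi_{R+t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Part 1 follows from Lemma \ref{lem:bochner}, since $B_T\geq0$. Part 2 follows from Lemma \ref{lem:model}, since morphisms commute with $\Delta_k^+$.

Assume that $N$ is connected. The map $\Phi\mapsto f_\Phi$ is injective, because $\psi$ is positive and the $e_T$ form a basis of $\Lambda$. Now let $f$ be a unit cochain with $\Delta_k^+f=\gamma_kf$. Then $\Delta_kf=\gamma_kf$, so every inequality used in part 1 is an equality for $f$. That is,
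\begin{equation}\label{eq:equality}
P_Rf_{R,s}=0,\qquad\|f_T\|=\psi_T,\qquad\ip{f_{R,s}}{f_{R,t}}=\rho(s,t\mid R)\psi_{R+s}\psi_{R+t}.
\end{equation}
Define a linear map $\Phi:\Lambda\to\cH$ by $\Phi e_T=f_T/\psi_T$. We must show that it is a morphism. If $s\notin T$, then $E_s$ fixes $\Phi e_T$. So, by \eqref{eq:split}, it is enough to prove that $E_s\Phi(\alpha_s\wedge\omega_R)=0$ whenever $|R|=k$ and $s\notin R$.

For $t\notin R$, let
\[
x_t=\frac{\Phi(\omega_t\wedge\omega_R)}{\|\omega_R\|}=\frac{\|\omega_t^R\|}{\psi_{R+t}}f_{R,t}.
\]
By \eqref{eq:equality}, $x_t\in\cH_{R+t}\ominus\cH_R$, and the $x_t$ have the same Gram matrix as the $\omega_t^R$. Put
\[
y=\frac{\Phi(\alpha_s\wedge\omega_R)}{\|\omega_R\|}=\sum_{t\notin R}A_{st}x_t.
\]
Since $\sum_{t\notin R}A_{st}\omega_t^R=(I-P_R)\alpha_s=\alpha_s$, we have $\|y\|=1$. Also $(I-E_s)y=(I-E_s)x_s$, because $E_s$ fixes $x_t$ for $t\neq s$.

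Enlarge $R$ to $S-s$ one element at a time. At the step from $Q$ to $Q+t$, Lemma \ref{lem:angles} and \eqref{eq:dist} give
\[
\|(I-P_{Q+t})x_s\|^2\geq\bigl(1-\rho(s,t\mid Q)^2\bigr)\|(I-P_Q)x_s\|^2.
\]
For the vector $\omega_s$ in $V$, the same relation holds with equality. Both sequences start at $\|\omega_s^R\|^2$, so $\|(I-E_s)x_s\|\geq\|(I-E_s)\omega_s\|=1$. Hence $\|(I-E_s)y\|\geq\|y\|$, which forces $E_sy=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:infinite}}\label{sec:harmonic}

Let $X$ be a building with positive definite cosine matrix, and let $\Gamma$ be a cocompact group on $X$. Write $\sigma_s$ for the vertex of type $s$ of a chamber $\sigma$. We say that a map $\xi$ from the vertices of $X$ to a Hilbert space is \emph{harmonic} if, for every $s\in S$, every $s$-panel $\mathcal P$ and every $\sigma\in\mathcal P$,
\begin{equation}\label{eq:harmonic}
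\frac1{q_s+1}\sum_{\tau\in\mathcal P}\xi(\tau_s)=\sum_{t\neq s}c_{st}\,\xi(\sigma_t).
\end{equation}
By \eqref{eq:alpha}, the formula $(\Phi\omega_s)(\sigma)=\xi(\sigma_s)$ identifies $\pi$-equivariant harmonic maps with morphisms $\Phi:V\to\cH(X,\pi)$.

\begin{lemma}\label{lem:wedge}
Let $\xi$ be a $\pi$-equivariant harmonic map. For a simplex of type $T$, with vertices $v_0,\ldots,v_k$ listed in increasing order of type, put
\begin{equation}\label{eq:wedge}
f(v_0,\ldots,v_k)=\frac{\psi_T}{\|\omega_T\|}\,\xi(v_0)\wedge\cdots\wedge\xi(v_k).
\end{equation}
Then $f$ is a $\bigwedge^{k+1}\pi$-equivariant cochain, and $\Delta_k^+f=\gamma_kf$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the morphism attached to $\xi$. Define $\Phi':\Lambda\to\cH(X,\bigwedge^{k+1}\pi)$ by
\[
\Phi'(x_0\wedge\cdots\wedge x_k)(\sigma)=(\Phi x_0)(\sigma)\wedge\cdots\wedge(\Phi x_k)(\sigma).
\]
On an $s$-panel, $\Phi x$ is constant for $x\in V_{S-s}$, while $\Phi\alpha_s$ has sum zero. So $\Phi'$ sends the first summand of \eqref{eq:split} to functions that are constant on $s$-panels, and the second to functions with sum zero on $s$-panels. Thus $\Phi'$ is a morphism. Since $f=f_{\Phi'}$, Theorem \ref{thm:comparison} applies.
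\end{proof}

It remains to find a harmonic map for which \eqref{eq:wedge} is not zero. We follow the construction of Caprace, Lou\'e and Thom \cite{clt}. They assume that finite residues are chamber-transitive, so we give the argument in a form that does not need this. We use one geometric result from their paper, which is trivial for finite buildings.

\begin{lemma}[Caprace, Lou\'e, Thom {\cite[Section 2]{clt}}]\label{lem:exhaustion}
Every building with finite panels has a sequence of finite residues $\cR_0,\cR_1,\ldots$ that cover all chambers and satisfy $\proj_{\cR_{i+1}}(Y_i)\subset Y_i$ for all $i$, where $Y_i=\cR_0\cup\cdots\cup\cR_i$.
\end{lemma}

\begin{proposition}\label{prop:existence}
There are a unitary representation $\pi_0$ of $\Gamma$ and a $\pi_0$-equivariant harmonic map $\xi$ such that, for every chamber $\sigma$, the vectors $\xi(\sigma_s)$ have Gram matrix $A^{-1}$.
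\end{proposition}
\begin{proof}
Let $\sT_s=(q_s+1)E_s-I$, acting on $V$. We first check that these operators satisfy the braid relations of the Weyl group $W$. If $m_{st}=2$, then $\alpha_s\perp\alpha_t$, so $\sT_s$ and $\sT_t$ commute. Suppose that $m_{st}\geq3$, so that $0<c_{st}<1$. The relation holds for the corresponding operators on the functions on a residue of type $\{s,t\}$, where both sides sum over opposite chambers. That function space contains the constants, on which $E_s=E_t=I$. It also contains a plane on which $E_s$ and $E_t$ project onto two lines with cosine $c_{st}$. This plane is spanned by the two halves of an eigenfunction of the bipartite link with eigenvalue $c_{st}$. Under $E_s$ and $E_t$, the span of $\alpha_s,\alpha_t$ is isomorphic to this plane, and its orthogonal complement in $V$ is fixed. So the relation holds on $V$.

Hence $\sT_w$ and $q_w$ can be defined as products along any reduced word for $w\in W$. For chambers $\sigma,\tau$ at Weyl distance $\delta(\sigma,\tau)=w$, put $K(\sigma,\tau)=q_w^{-1}\sT_w$. Then $K(\tau,\sigma)=K(\sigma,\tau)^*$. If $\cR$ is a residue, $\sigma\in\cR$ and $\eta=\proj_\cR\tau$, the gate property gives
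\begin{equation}\label{eq:gate}
K(\sigma,\tau)=K(\sigma,\eta)K(\eta,\tau).
\end{equation}
For any chamber $\sigma$, any $s$-panel $\mathcal P$ and any $\tau\in\mathcal P$, we have
\begin{equation}\label{eq:mean}
\sum_{\tau'\in\mathcal P}K(\sigma,\tau')=(q_s+1)K(\sigma,\tau)E_s.
\end{equation}
Indeed, by the adjoint of \eqref{eq:gate}, both sides equal $K(\sigma,\proj_{\mathcal P}\sigma)(I+\sT_s)$.

Let $V[Y]$ be the space of finite sums $\sum\sigma\otimes x_\sigma$, with $\sigma$ in a set of chambers $Y$ and $x_\sigma\in V$. Give it the Hermitian form
\[
(\sigma\otimes x,\tau\otimes y)=\ip x{K(\sigma,\tau)y}.
\]
We claim that this form is positive semi-definite.

First let $Y$ be a finite residue of type $J$, and view $K$ as a Hermitian block matrix indexed by $Y$. By \eqref{eq:mean} and induction on the length of $w$,
\[
\sum_{\eta:\ \delta(\tau,\eta)=w}K(\sigma,\eta)=K(\sigma,\tau)\sT_w.
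\]
Multiply on the right by $K(\eta,\tau)=q_w^{-1}\sT_w^*$ and sum over $w\in W_J$. This gives $K^2=KD$, where $D$ is block diagonal with positive definite blocks $\sum_{w\in W_J}q_w^{-1}\sT_w\sT_w^*$. If $Kx=\lambda x$ with $x\neq0$, then $\lambda^2\|x\|^2=\lambda\ip{Dx}x$. Hence $\lambda\geq0$.

Next, in the notation of Lemma \ref{lem:exhaustion}, assume the claim for $Y_i$, and let $\cR=\cR_{i+1}$. For $\tau\in Y_i$ and $\eta=\proj_\cR\tau$, the element $\tau\otimes y-\eta\otimes K(\eta,\tau)y$ lies in $V[Y_i]$. By \eqref{eq:gate} it is orthogonal to $V[\cR]$. So every element of $V[Y_{i+1}]$ is an orthogonal sum of an element of $V[Y_i]$ and an element of $V[\cR]$. The claim follows by induction.

Now take $Y$ to be the set of all chambers. Let $\cU$ be the completion of $V[Y]$ modulo null vectors, and let $\pi_0$ be the action of $\Gamma$ on $\cU$ by permutation of chambers. It is unitary, and it is continuous because chamber stabilizers are open. Put $(\Phi x)(\sigma)=\sigma\otimes x$. By \eqref{eq:mean}, the vector $\sum_{\tau'\in\mathcal P}\tau'\otimes x-(q_s+1)\,\tau\otimes E_sx$ is null, so $\Phi$ is a morphism from $V$ to $\cH(X,\pi_0)$. Since $K(\sigma,\sigma)=I$, the vectors $\xi(\sigma_s)=\sigma\otimes\omega_s$ have Gram matrix $A^{-1}$.
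\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Affine buildings satisfy the hypothesis by Lemma \ref{lem:norm}. Theorem \ref{thm:comparison} gives $\lambda_k(X,\pi)\geq\gamma_k>0$ for every $\pi$. The map $\xi$ of Proposition \ref{prop:existence} sends the vertices of each chamber to independent vectors, so the cochain \eqref{eq:wedge} is not zero. By Lemma \ref{lem:wedge}, $\gamma_k$ is an eigenvalue for $\bigwedge^{k+1}\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:norm}, the preceding proof applies with $\Gamma=1$. A non-zero coordinate of the vector-valued cochain \eqref{eq:wedge} is a scalar eigenvector. So $\lambda_k(X)=\gamma_k$.

Suppose that $X$ comes from an irreducible $BN$-pair in a finite group $G$. Then the matrix $N$ is connected, and Theorem \ref{thm:comparison} identifies the eigenspace with the $G$-module $\Hom(\Lambda,\CC[G/B])$. In particular, this module is not zero. The system $\Lambda$ is irreducible. Indeed, by Lemma \ref{lem:model} its $\gamma_k$-eigenspace is a line, and $\Phi\mapsto f_\Phi$ embeds $\Hom(\Lambda,\Lambda)$ in this line. The $E_s$ generate the Hecke algebra, which is the commutant of $G$ on $\CC[G/B]$. By the double centralizer theorem, the eigenspace is irreducible under $G$.
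\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flags}]
Here $S=\{1,\ldots,n-1\}$, and $c_{st}$ equals $c=\sqrt q/(q+1)$ if $|s-t|=1$ and $0$ otherwise. The principal submatrix of $A$ on $S\setminus R$ has one tridiagonal block for each interval $(a,b)$. Write $\sqrt q=e^\beta$, so that $2c\cosh\beta=1$. Solving the three-term recurrence shows that, for $a<s\leq t<b$, the entry $G^R_{st}$ is a constant multiple of $\sinh((s-a)\beta)\sinh((b-t)\beta)$. Therefore
\[
\rho(s,t\mid R)^2=\frac{\sinh((s-a)\beta)}{\sinh((t-a)\beta)}\cdot\frac{\sinh((b-t)\beta)}{\sinh((b-s)\beta)},
\]
which is \eqref{eq:rhoA}.

Both factors are strictly decreasing in $\beta$, because $x\coth x$ is increasing. Since $M_k$ is irreducible, $\theta_k$ is strictly decreasing in $q$. At $q=1$, the Hecke module $\Lambda$ specializes to the $(k+1)$-th exterior power of the standard representation of the symmetric group, which has shape $(n-k-1,1^{k+1})$. So the eigenspace is the unipotent representation of $\GL_n(\FF_q)$ of that shape (see \cite{cik}). By the $q$-hook formula, its dimension is $q^{\binom{k+2}2}\binom{n-1}{k+1}_q$. This proves part 1.

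By \eqref{eq:rhoA}, $M_k=q^{-1/2}H+O(q^{-1})$. Here $H$ is the adjacency matrix of the graph in which two $(k+1)$-sets are adjacent if one is obtained from the other by moving an element one step. Such a move keeps the elements in order. Hence $H$ is the matrix by which the adjacency operator of the path on $n-1$ vertices acts, as a derivation, on $\bigwedge^{k+1}\RR^{n-1}$. The path has eigenvalues $2\cos(j\pi/n)$ for $1\leq j\leq n-1$. So the largest eigenvalue of $H$ is $\sum_{j=1}^{k+1}2\cos(j\pi/n)$, and part 2 follows.

Finally, \eqref{eq:rhoA} gives $\rho(s,t\mid R)<q^{-|s-t|/2}$. So every row sum of $M_k$ is less than $2(k+1)/(\sqrt q-1)$. The sum of row $T$ approaches this value when all gaps of $T\cup\{0,n\}$ are large, and as $n\to\infty$ this is the case for almost all $T$. Since $\theta_k$ lies between the average row sum and the largest one, part 3 follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
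The bound follows from Theorem \ref{thm:infinite} and Lemmas \ref{lem:norm} and \ref{lem:bounds}. For sharpness, take $X=\Fl$ and fix $j=r-k-1$. In the notation of the last proof, \eqref{eq:rhoA} gives $M_k\geq cH$ entrywise. The average row sum of $H$ is $2j(r-j)/r$. Hence $\gamma_k\leq j-2cj(r-j)/r$, which tends to $j(\sqrt q-1)^2/(q+1)$ as $n\to\infty$.
\end{proof}

\section{Finite quotients}\label{sec:quotients}

To prove Theorem \ref{thm:quotients}, we approximate a harmonic map by maps that are invariant under lattices. The approximation comes from theta series. Let $\cS(\QQ_p^n)$ be the space of locally constant, compactly supported functions on $\QQ_p^n$. It carries the $L^2$ inner product and the natural action of $\SL_n(\QQ_p)$.

\begin{lemma}\label{lem:theta}
Let $n\geq3$. There are a cocompact lattice $\Gamma_0\subset\SL_n(\QQ_p)$, a sequence of finite-dimensional unitary representations $\cU_\ell$ of $\Gamma_0$ with finite image, and $\Gamma_0$-equivariant linear maps $\Theta_\ell:\cS(\QQ_p^n)\to\cU_\ell$, such that
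\[
\ip{\Theta_\ell\phi}{\Theta_\ell\phi'}\longrightarrow\ip\phi{\phi'}\quad\text{for all }\phi,\phi'\in\cS(\QQ_p^n).
\]
\end{lemma}
\begin{proof}
Let $\cO=\ZZ[1/p]$, embedded diagonally in $\mathbb B=\RR\times\QQ_p$. It is a lattice of covolume $1$, and it is self-dual for the standard character $\chi=\chi_\RR\chi_{\QQ_p}$.

We recall the Weil representation \cite{weil}. For $\mathbb K=\RR$ or $\QQ_p$, it is a projective unitary representation of $\Sp_{2n}(\mathbb K)$ on $L^2(\mathbb K^n)$ that preserves the Schwartz space. The standard Weyl element acts by the Fourier transform. The unipotent element given by a symmetric matrix $B$ acts by multiplication by $\chi_{\mathbb K}(\frac12x^tBx)$. The Levi subgroup $\GL_n(\mathbb K)$ acts by linear changes of variable. Every compact subgroup of $\Sp_{2n}(\RR)$ preserves the line spanned by some Gaussian function.

\emph{The lattice.} Let $D=8p-1$, so that $-D$ is a square in $\QQ_p$. Let $\iota(x,y)=(-y,Dx)$ on $\QQ^n\oplus\QQ^n$. The centralizer of $\iota$ in $\Sp_{2n}$ is the unitary group of a definite Hermitian form over $\QQ(\sqrt{-D})$. Let $\mathbf G$ be the corresponding special unitary group. Since $\mathbf G(\RR)$ is compact, it preserves the line spanned by a Gaussian $g$ of norm $1$.

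Over $\QQ_p$, the eigenspaces of $\iota$ are two complementary Lagrangian subspaces. So $\mathbf G(\QQ_p)$ is conjugate in $\Sp_{2n}(\QQ_p)$ to the subgroup $\SL_n(\QQ_p)$ of the Levi subgroup, and we identify the two groups. The conjugating element gives a unitary automorphism $Q$ of $\cS(\QQ_p^n)$. Up to scalars, $Q$ carries the natural action of $\SL_n(\QQ_p)$ to the Weil action of $\mathbf G(\QQ_p)$. Let $\Gamma_0=\mathbf G(\QQ)\cap\Sp_{2n}(\cO)$. Since $\mathbf G(\RR)$ is compact, $\Gamma_0$ is a cocompact lattice in $\mathbf G(\QQ_p)$ \cite{borel}.

\emph{The representations.} Let $\ell$ run over the positive integers prime to $p$ with $\ell/2\in\cO$. Let $\Omega_\ell=\ell^{-1}\cO^n/\ell\cO^n$, a group of order $\ell^{2n}$. For a Schwartz function $F$ on $\mathbb B^n$, define $Z_\ell F\in\CC^{\Omega_\ell}$ by
\[
(Z_\ell F)(a)=\ell^{-n/2}\sum_{x\in a}F(x).
\]
By Poisson summation, $Z_\ell$ carries the Fourier transform on $\mathbb B^n$ to the unitary Fourier transform on $\Omega_\ell$. If $B$ is symmetric with entries in $\cO$, then $\chi(\frac12x^tBx)$ is well defined on $\Omega_\ell$, and $Z_\ell$ commutes with multiplication by it.

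Let $\mathcal G_\ell$ be the group generated by these unitary operators on $\CC^{\Omega_\ell}$ and the scalars of modulus $1$. It normalizes the Heisenberg group generated by translations, characters and these scalars. That group acts irreducibly, and it has only finitely many automorphisms fixing the scalars. By Schur's lemma, $\mathcal G_\ell$ is finite modulo scalars. Since $\cO$ is Euclidean, $\Sp_{2n}(\cO)$ is generated by the Weyl element and the unipotent elements above. So $Z_\ell$ carries the action of each element of $\Sp_{2n}(\cO)$ to an element of $\mathcal G_\ell$.

Put $\Theta_\ell\phi=Z_\ell(g\otimes Q\phi)$, and let $\cU_\ell$ be the image of $\Theta_\ell$. For each $h\in\Gamma_0$ there is then some $U_h\in\mathcal G_\ell$ with $\Theta_\ell(h\phi)=U_h\Theta_\ell\phi$ for all $\phi$. This equation determines $U_h$ on $\cU_\ell$, and shows that $h\mapsto U_h|_{\cU_\ell}$ is a unitary representation. A subgroup of finite index in $\Gamma_0$ acts by scalars. That subgroup has Kazhdan's property (T), as $n\geq3$, so its abelianization is finite. Hence the representation has finite image.

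\emph{The limit.} For Schwartz functions $F$ and $F'$,
\[
\ip{Z_\ell F}{Z_\ell F'}=\sum_{y\in\ell\cO^n}\ell^{-n}\sum_{x\in\ell^{-1}\cO^n}F(x)\overline{F'(x+y)}.
\]
The points of $\ell\cO^n$ whose $p$-adic component lies in a given compact set belong to $\ell p^{-m}\ZZ^n$, for some $m$ independent of $\ell$. So, by rapid decay in the real variable, the terms with $y\neq0$ have total contribution $o(1)$ as $\ell\to\infty$. By Poisson summation, the term $y=0$ is the sum over $\ell\cO^n$ of the Fourier transform of $F\overline{F'}$. For the same reason, this tends to $\int F\overline{F'}$. Taking $F=g\otimes Q\phi$ and $F'=g\otimes Q\phi'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotients}]
The lower bound is part of Theorem \ref{thm:infinite}. The types of $X$ form the cycle $\ZZ/n\ZZ$, and $c_{st}=\sqrt p/(p+1)$ for neighbors on the cycle. A direct check shows that $A^{-1}$ is proportional to the circulant matrix
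\begin{equation}\label{eq:circulant}
\Bigl(\ \sum_{j\equiv s-t\ (\mathrm{mod}\ n)}p^{-|j|/2}\Bigr)_{s,t}.
\end{equation}
Hence $1+\theta_0=\sum_{j\in\ZZ}p^{-|j|/2}\big/\sum_{j\in\ZZ}p^{-n|j|/2}$, which gives the stated value of $\gamma_0$.

A vertex $v$ of $X$ is a homothety class of $\ZZ_p$-lattices in $\QQ_p^n$. Let $L_v$ be its representative of volume $p^{-s}$ with $0\leq s<n$. For a lattice $L$, let $\phi_L=\vol(L)^{-1/2}1_L$. The maps
\[
\xi^{(m)}(v)=m^{-1/2}\sum_{j=1}^m\phi_{p^jL_v}
\]
are $\SL_n(\QQ_p)$-equivariant, and as $m\to\infty$,
\begin{equation}\label{eq:kernel}
\ip{\xi^{(m)}(u)}{\xi^{(m)}(v)}\longrightarrow\sum_{j\in\ZZ}\ip{\phi_{p^jL_u}}{\phi_{L_v}}.
\end{equation}
The series converges geometrically, and its value does not depend on the representatives of $u$ and $v$. It is an invariant positive semi-definite kernel. So it equals $\ip{\xi(u)}{\xi(v)}$ for an equivariant map $\xi$ into a unitary representation.

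This map is harmonic. Indeed, the varying vertex of a panel runs over the $p+1$ lattices $L$ strictly between two lattices $L^-\subset L^+$ with $L^+/L^-\cong\FF_p^2$. These two lattices represent the vertices of the two neighboring types. We have $\sum_L1_L=1_{L^+}+p1_{L^-}$, that is,
\[
\sum_L\phi_L=\sqrt p\,(\phi_{L^+}+\phi_{L^-}).
\]
Substituting this in \eqref{eq:kernel} gives \eqref{eq:harmonic}. A chamber is a periodic chain of lattices $(L_i)_{i\in\ZZ}$ with $\ip{\phi_{L_i}}{\phi_{L_j}}=p^{-|i-j|/2}$. So the images of its vertices have the invertible Gram matrix \eqref{eq:circulant}. By Lemma \ref{lem:wedge}, the cochain $f$ in \eqref{eq:wedge} is non-zero and satisfies $\Delta_k^+f=\gamma_kf$.

Let $\xi_m=\Theta_{\ell(m)}\circ\xi^{(m)}$. If $\ell(m)$ grows fast enough, then $\ip{\xi_m(u)}{\xi_m(v)}$ tends to $\ip{\xi(u)}{\xi(v)}$ for all $u,v$. Define a $\Gamma_0$-equivariant cochain $f_m$ by using $\xi_m$ in \eqref{eq:wedge}. Since $X$ is locally finite, the value of $\Delta_k^+f_m$ at a simplex is a fixed finite linear combination of values of $f_m$. Since $\Gamma_0$ is cocompact, $\|f_m\|^2$ and $\|\Delta_k^+f_m-\gamma_kf_m\|^2$ are therefore fixed polynomials in finitely many of the numbers $\ip{\xi_m(u)}{\xi_m(v)}$. They tend to $\|f\|^2>0$ and to $0$, respectively.

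So $\Delta_k^+$, with coefficients in $\bigwedge^{k+1}\cU_{\ell(m)}$, has an eigenvalue that tends to $\gamma_k$. By Selberg's lemma there is a torsion-free subgroup $\Gamma_m$ of finite index in $\Gamma_0$ that acts trivially on $\cU_{\ell(m)}$. A non-zero coordinate of an eigenvector is a scalar eigenvector on $\Gamma_m\backslash X$. Since $\gamma_k>0$, we conclude that $\lambda_k(\Gamma_m\backslash X)\to\gamma_k$.
\end{proof}

\section{The rest of the spectrum}\label{sec:clusters}

Let $\cH$ be dominated by an admissible matrix $N$ with $\|N\|\leq\nu<1$. In view of Lemma \ref{lem:bochner}, we need to understand the operators $B_T$.

For non-empty $T\subset S$, the space $\cH_T$ with the projections $P_{T-t}$, $t\in T$, is a system of rank $|T|$. We call it the \emph{subsystem on $T$}. Its distinguished subspaces are the $\cH_U$ with $U\subset T$. By Lemmas \ref{lem:angles} and \ref{lem:bounds}, it is dominated by $N^{(T)}$, which has norm at most $\nu$. If $d$ is its last coboundary operator, then $B_T=dd^*$. So $B_T$ has the same non-zero spectrum, with multiplicities, as the operator $\Delta^+_{|T|-2}$ of the subsystem.

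\begin{lemma}\label{lem:location}
The spectrum of $B_T$ lies within $(|T|-1)\nu$ of $\{0,\ldots,|T|\}$. For $0\leq k\leq r-2$, the spectrum of $\Delta_k$ lies within
\[
k\nu+\theta_k\leq\frac{(2k+1)\nu}{1-\nu}
\]
of $\{r-k-1,\ldots,r\}$.
\end{lemma}
\begin{proof}
If $|T|=1$, then $B_T$ is a projection. Let $|T|\geq2$. By Lemma \ref{lem:bochner}, in the subsystem on $T$ we have
\[
\Delta_{|T|-2}=I+\bigoplus_{t\in T}B_{T-t}-F,\qquad\|F\|\leq\|N^{(T)}\|\leq\nu.
\]
The non-zero spectrum of $B_T$ is contained in the spectrum of this operator, so the first statement follows by induction. The second follows from the first, together with Lemmas \ref{lem:bochner} and \ref{lem:bounds}.
\end{proof}

Suppose now that $\cH$ is finite-dimensional. Define integers $h_U$ by the equations $\dim\cH_T=\sum_{U\subset T}h_U$. Let $h_j(T)$ be the sum of the $h_U$ over the $j$-subsets $U$ of $T$, and let $h_j=h_j(S)$. For the system of a finite building, $\dim\cH_T$ is the number of faces of type $T$. So $(h_U)$ is the flag $h$-vector, and $(h_j)$ is the usual $h$-vector.

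\begin{lemma}\label{lem:count}
Let $-1\leq k\leq r-2$, and assume that $(2k+1)\nu/(1-\nu)<1/2$. For $0\leq j\leq k+1$, the number of non-zero eigenvalues of $\Delta_k^+$ whose nearest integer is $r-j$ is $\binom{r-1-j}{k+1-j}h_j$. There are no other non-zero eigenvalues.
\end{lemma}
\begin{proof}
We use induction on $k$, for all systems at once. For $k=-1$, the operator is $rI$ on $\cH_\emptyset$, and $\dim\cH_\emptyset=h_0$.

Let $k\geq0$ and $|T|=k+1$. Apply the induction hypothesis to the subsystem on $T$. It shows that, for $j\leq k$, the operator $B_T$ has $h_j(T)$ eigenvalues whose nearest integer is $k+1-j$. Its remaining eigenvalues are zero, and their number is $h_T=h_{k+1}(T)$.

By Lemma \ref{lem:location}, all these eigenvalues are within $k\nu$ of integers. By Weyl's inequality, the term $F_k$ in Lemma \ref{lem:bochner} moves each of the ordered eigenvalues by at most $\theta_k$. Since $k\nu+\theta_k<1/2$, the number of eigenvalues of $\Delta_k$ whose nearest integer is $r-j$ equals
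\[
\sum_{|T|=k+1}h_j(T)=\binom{r-j}{k+1-j}h_j.
\]
The operator $\Delta_k$ is invertible, so its eigenvalues are the non-zero eigenvalues of $\Delta_k^+$ together with those of $\Delta_{k-1}^+$. By induction, the latter contribute $\binom{r-1-j}{k-j}h_j$. Pascal's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clusters}]
By Lemma \ref{lem:norm}, we may take $\nu=2\sqrt q/(q+1)$. Then $(2k+1)\nu/(1-\nu)=\epsilon_k$, and the theorem follows from Lemmas \ref{lem:location} and \ref{lem:count}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:quotients} uses special features of $\SL_n(\QQ_p)$. For other groups, and in positive characteristic, $\gamma_k$ is still the optimal gap with unitary coefficients. We do not know the infimum of the gaps of the finite quotients in these cases. It may be larger than $\gamma_k$.

Theorem \ref{thm:finite} gives the lower end of the lowest cluster in Theorem \ref{thm:clusters}. It would be interesting to find similar models for the ends of the other clusters. One may also ask for the leading correction to every eigenvalue in every degree, as Lew \cite{lew} found for $\Fl$ in degree $0$.

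\end{document}
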